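# Exact critical edge of a trapped Bose gas in the many-component limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Below its transition temperature, a Bose gas in a wide trap contains a critical surface on which the local density approximation fails. We solve this region exactly for a three-dimensional gas with $n\to\infty$ components, whose critical behaviour is not of mean-field type. For every temperature, repulsive coupling and slope of the potential, the edge equations have a unique solution. Its density is a second logarithmic derivative of an explicit Airy-kernel determinant. We prove that, as the slope tends to zero, the rescaled profile converges to a crossover function with no parameters, fixed by one linear integral equation with a Fresnel kernel. We also obtain in closed form the reflection amplitude of the edge and the leading correction to the local density profile.

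PACS numbers: 03.75.Hh, 05.30.Jp, 64.60.F-, 02.30.Ik

&nbsp;

Since Bose-Einstein condensation was first seen in alkali vapours [1], most measurements of the transition have been made in traps. Damle, Senthil, Majumdar and Sachdev [2] argued that the local density approximation (LDA) becomes exact when the trap frequency $\omega\to0$ with $N\omega^3$ fixed. The exponents of the trapped gas then follow from those of the uniform one. In particular, the order parameter vanishes as $(r_c-r)^\beta$ at the edge of the condensate, which they proposed as a place to observe critical behaviour. At non-zero $\omega$ such singularities are rounded by crossover functions, which their argument does not determine. In this paper we calculate the crossover function of the edge exactly, for an interacting gas with infinitely many components.

Later work found the scaling forms that replace the LDA, both at the trap centre [3] and in a gradient [4]. Delfino and Vicari [5] applied the latter to the edge of a condensate. Scaling fixes the width of the layer, but the profile has had to be simulated. Exact edge profiles are known for the Gross-Pitaevskii equation at $T=0$ [6] and for free fermions [7]. We know of no published one at an interacting thermal critical point in three dimensions.

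Our method builds on two earlier developments. Rutkevich and Diehl [8] imposed large-$n$ self-consistency on scattering data, for a uniform system with a free surface [9]. Amir, Corwin and Quastel [10] related deformed Airy determinants to an integro-differential Painlevé II equation, whose Schrödinger form is studied in [11]. The new observation here is that in a linear potential, self-consistency becomes a *linear first-order equation for the spectral weight*.

We use units with $\hbar^2/2m=k_B=1$ and the Hamiltonian

$$
\mathcal H=\int d^3x\Big[\sum_{a=1}^n\big(|\nabla\Psi_a|^2+(V-\mu)|\Psi_a|^2\big)+\frac{g}{2n}\Big(\sum_{a=1}^n|\Psi_a|^2\Big)^2\Big].\tag{1}
$$

For $n\to\infty$ the saddle point is exact [12]. The particles form an ideal gas in the potential $U=V-\mu+g\rho$, where $n\rho$ is the total density. The uniform gas condenses at $\mu=g\rho_c$, where $\rho_c=\zeta(3/2)(T/4\pi)^{3/2}$, with exponents $\nu=1$ and $\beta=1/2$.

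Let $z$ be the outward distance from the surface $V=\mu-g\rho_c$, and replace $V-\mu$ by $Fz-g\rho_c$. This is exact in a uniform field. In a harmonic trap it is the usual boundary-layer reduction [5,6]. There the radius is $R\propto1/\omega$ and $F\propto\omega$. The layer will have width $\ell\propto\omega^{-1/2}$, so the omitted curvature terms have relative size $\ell/R\propto\omega^{1/2}$. We take the saddle point and this reduction as the definition of the problem, and make no further approximation. The equations are

$$
U=Fz+g(\rho-\rho_c),\qquad \rho=\phi^2+\rho_T,\qquad \rho_T(z)=\langle z|f(H)|z\rangle,
$$
$$
H=-\partial_z^2+U\ge0,\qquad H\phi=0,\qquad\phi\ge0 .\tag{2}
$$

Here $\phi$ is the order parameter, and the sum over transverse momenta gives

$$
f(\lambda)=\int\frac{d^2p}{(2\pi)^2}\frac1{e^{(\lambda+p^2)/T}-1}=\frac T{4\pi}\sum_{j\ge1}\frac{e^{-j\lambda/T}}j .\tag{3}
$$

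The LDA gives $U=0$ and $\phi^2=F|z|/g$ for $z<0$. For small $z>0$ it gives $\phi=0$ and $U\simeq z^2/\ell^4$, where

$$\ell=(gT/4\pi F)^{1/2}.$$

We call a continuous solution of (2) an *edge solution* if $\rho_T$ is bounded, $\rho$ is integrable and tends to zero at $+\infty$, and $U$ is integrable and tends to zero at $-\infty$.

To state the results, let $e_\lambda(x)=F^{-1/6}\mathrm{Ai}\big(F^{-2/3}(Fx-g\rho_c-\lambda)\big)$. Set $w(\lambda)=0$ for $\lambda<0$, and

$$
w(\lambda)=\exp\Big[-\frac{gT^2}{8\pi F}\,\mathrm{Li}_2(e^{-\lambda/T})\Big]\quad(\lambda\ge0),\qquad
K(x,y)=\int_{-\infty}^\infty(1-w)\,e_\lambda(x)e_\lambda(y)\,d\lambda .\tag{4}
$$

Write $K_z$ for this kernel acting on $L^2(z,\infty)$.

**(I)** *For all $g,T,F>0$ there is exactly one edge solution, namely*

$$
\rho(z)=-\frac2g\,\partial_z^2\ln\det(1-K_z),\qquad
\phi(z)=\sqrt{\frac{2Fw(0)}g}\;\big[(1-K_z)^{-1}e_0\big](z).\tag{5}
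$$

**(II)** *A wave $e^{ikz}$, $k>0$, incident on this potential $U$ from the condensed side is reflected with amplitude $S(k)=-ie^{2i\theta(k)}$, where*

$$
\theta(k)=\frac{2k^3}{3F}+\frac{\ell^2T}{2\sqrt\pi}\sum_{j\ge1}\frac{y_j-\mathrm{daw}\,y_j}{j^2},\qquad y_j=k\sqrt{j/T},\tag{6}
$$

*and $\mathrm{daw}\,y=e^{-y^2}\int_0^ye^{t^2}dt$. Moreover $U=2\,dM(z,z)/dz$, where $M(z,\cdot)$ is the unique solution in $L^2(-\infty,z)$ of*

$$
M(z,y)+A(z+y)+\int_{-\infty}^zM(z,t)A(t+y)\,dt=0,\qquad
A(x)=\frac1\pi\int_0^\infty\sin\big(2\theta(k)-kx\big)\,dk .\tag{7}
$$

**(III)** *Let $\mathcal U(s)$ be the potential obtained from (7) with the Fresnel kernel*

$$
A_*(x)=\frac1\pi\int_0^\infty\sin\Big(\frac{\pi k^2}2-kx\Big)dk ,\tag{8}
$$

*and let $\Phi$ solve $\Phi''=\mathcal U\Phi$ with $\Phi/\sqrt{|s|}\to1$ as $s\to-\infty$. As $F\to0$ at fixed $g$ and $T$, uniformly for bounded $s$,*

$$
\ell^2U(\ell s)=\mathcal U(s)+O(F^{1/2}),\qquad
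\phi(\ell s)=\sqrt{\frac T{4\pi\ell}}\,\big[\Phi(s)+O(F^{1/2})\big].\tag{9}
$$

*The function $\Phi$ is analytic and positive. As $s\to-\infty$,*

$$
\mathcal U=-\frac1{4s^2}+\frac8{3s^6}+O(s^{-10}),\qquad
\Phi^2=|s|+\frac1{3|s|^3}+O(|s|^{-7}),\tag{10}
$$

*while $\int_s^\infty\Phi^2\le(\pi/16s^2)\,e^{-8s^2/\pi^2}$ for $s>0$.*

First we construct the solution from the normal side. The $e_\lambda$ are the complete orthonormal eigenfunctions of $H_0=-\partial^2+Fz-g\rho_c$, so $K=1-w(H_0)$ lies between 0 and 1. Since $1-w\le Ce^{-\lambda/T}$, the kernel is entire and decays exponentially, with its derivatives, as $x$ or $y\to+\infty$. Thus $K_z$ is trace class. If $K_zv=v$, the Airy transform $\int v\,e_\lambda\,dx$ vanishes for $\lambda>0$. It is entire in $\lambda$, so $v=0$. The Gelfand-Levitan equation

$$
\Gamma(z,y)=K(z,y)+\int_z^\infty\Gamma(z,t)K(t,y)\,dt,\qquad y\ge z,\tag{11}
$$

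therefore has a unique solution, and $\Gamma(z,z)=\partial_z\ln\det(1-K_z)$. Define

$$
(Lv)(z)=v(z)+\int_z^\infty\Gamma(z,y)v(y)\,dy=[(1-K_z)^{-1}v](z),
$$

and put $\psi_\lambda=Le_\lambda$ and $U=Fz-g\rho_c-2\,d\Gamma(z,z)/dz$. Because $K$ commutes with $H_0$, differentiating (11) twice gives $HL=LH_0$ in the standard way [13]. Hence $H\psi_\lambda=\lambda\psi_\lambda$.

Equation (11) says that the kernel of $L(1-K)-1$ vanishes above the diagonal. The same is true of $L^\dagger-1$, and hence of $L(1-K)L^\dagger-1$. The last operator is symmetric, so it is zero. Thus $v\mapsto\int v\,\psi_\lambda\,dx$ is an isometry into $L^2(w\,d\lambda)$ which turns $H$ into multiplication by $\lambda$. (There is only one self-adjoint $H$, since (13) below gives $U\ge Fz-g\rho_c$.) It follows that $H\ge0$ and

$$
\rho_T(z)=\int_0^\infty f(\lambda)\,\psi_\lambda(z)^2\,w(\lambda)\,d\lambda .\tag{12}
$$

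A second identity comes from $\partial_xe_\lambda=-F\partial_\lambda e_\lambda$. Integration by parts gives $(\partial_x+\partial_y)K=-F\int e_\lambda(x)e_\lambda(y)\,dw(\lambda)$. Translating all the variables in (11) together, we find

$$(1-K_z)(\partial_z+\partial_y)\Gamma(z,\cdot)=-F\int\psi_\lambda(z)\,e_\lambda\,dw .$$

Inverting $1-K_z$ and setting $y=z$ yields

$$
U=Fz-g\rho_c+2F\int\psi_\lambda(z)^2\,dw(\lambda).\tag{13}
$$

This is the equation of [10,11], here for a weight whose derivative is unbounded at zero.

Now compare (12) and (13) with (2). They agree if

$$2F\,w'=g\,f\,w\qquad(\lambda>0),$$

with the jump of $w$ at zero supplying the condensate, $g\phi^2=2Fw(0)\psi_0^2$. The solution with $w(\infty)=1$ is (4), so (5) satisfies (2). The function $\psi_0$ is positive at large $z$. It has no zero, since its part beyond a zero would minimize the form of $H\ge0$ without solving $H\psi=0$. Also $\rho$ decays exponentially at $+\infty$. The conditions at $-\infty$ will follow from (II).

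We next examine the solution from the condensed side. This needs two estimates on $\theta$, in which $c$ and $C$ are positive constants independent of $F$. From (6),

$$
\theta'(k)=\frac{8\pi\ell^2k^2}{gT}+\frac{\ell^2k}{\sqrt\pi}\sum_{j\ge1}\frac{\mathrm{daw}\,y_j}{j}.
$$

In the sector $|\arg y|\le\pi/8$, $\mathrm{daw}\,y$ behaves as $y$ at zero and as $1/2y$ at infinity, and has a bounded derivative. It is positive for $y>0$. By continuity, $\mathrm{Re}(y\,\mathrm{daw}\,y)\ge c\min(|y|^2,1)$ in some smaller sector $0\le\arg y\le\alpha$. Summing over $j$ gives

$$\mathrm{Re}\,\theta'\ge c\ell^2\big(|k|^2+\min(|k|,1)\big)\ge c\ell^2|k| .$$

The summand in $\theta'$ is $O(|k|j^{-1/2})$ and its $j$-derivative is $O(|k|j^{-3/2})$. The sum therefore differs by $O(|k|)$ from the integral $2\int_0^\infty\mathrm{daw}\,y\;dy/y=\pi^{3/2}/2$. For $0\le\arg k\le\alpha$ we obtain

$$
\mathrm{Im}\,\theta\ge c\ell^2|k|\,\mathrm{Im}\,k,\qquad
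|\theta-\pi\ell^2k^2/4|\le C\ell^2|k|^3 .\tag{14}
$$

By the first bound, the contour in $A(x)=\pi^{-1}\mathrm{Im}\int e^{2i\theta-ikx}dk$ can be rotated to $\arg k=\alpha$. So $A$ extends to an entire function, which is $O(1/|x|)$ as $\mathrm{Re}\,x\to-\infty$ in any horizontal strip. The second bound gives, on any half-line $x\le x_0$,

$$
\big|\partial_x^j[\ell A(\ell x)-A_*(x)]\big|\le \frac{C_j}{\ell\,(1+|x|)^{4+j}} .\tag{15}
$$

Expanding $e^{i\pi k^2/2}$ on the same ray gives the termwise differentiable expansion

$$
A_*(x)=\frac1{\pi|x|}-\frac{3\pi}{|x|^5}+O(|x|^{-9}),\qquad x\to-\infty .\tag{16}
$$

Write $\hat u(k)=\int u\,e^{ikx}dx$ and $S(-k)=\overline{S(k)}$. The kernel $A(x+y)$ defines on $L^2(\mathbb R)$ the operator $\mathcal A:\hat u(k)\mapsto S(k)\hat u(-k)$, which is self-adjoint and unitary. Let $A_z$ be its compression to $L^2(-\infty,z)$.

We claim that $1+A_z$ is invertible. By (15) and (16), $A_z$ differs by a Hilbert-Schmidt operator from the positive Carleman kernel $1/[\pi(2z+1-x-y)]$. So it is enough to exclude the eigenvalue $-1$. If $A_zu=-u$, unitarity forces $\mathcal Au=-u$ on the whole line. But $\mathcal Au$ is entire and $u$ vanishes for $x>z$, so $u=0$. The same argument applies to $A_*$.

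Hence (7) has a unique solution, analytic in $z$. Define

$$
(\mathcal Mu)(z)=u(z)+\int_{-\infty}^zM(z,y)u(y)\,dy=[(1+A_z)^{-1}u](z).
$$

Differentiating (7) twice shows, as usual [13], that $\mathcal M$ intertwines $-\partial^2$ with $-\partial^2+2\,dM(z,z)/dz$.

It remains to show that (7) and (11) describe the same potential. For $\mathrm{Im}\,k\ge0$ put

$$
P(k)=(-4\pi ik)^{-1/2}\exp\Big[-\frac{2ik^3}{3F}-\frac{ikg\rho_c}F+\frac{\ell^2T}4\sum_{j\ge1}\frac{e^{-y_j^2}\,\mathrm{erfc}(-iy_j)}{j^2}\Big].\tag{17}
$$

The sum is bounded and analytic in the upper half plane. Since $e^{-y^2}\mathrm{erfc}(-iy)=e^{-y^2}+2i\,\mathrm{daw}\,y/\sqrt\pi$, we have for $k>0$

$$P(\pm k)=\big(4\pi k\,w(k^2)\big)^{-1/2}e^{\pm i(\pi/4-\theta)},\qquad P(-k)/P(k)=S(k).$$

To each $E\in L^2(w\,d\lambda)$ assign the function $u$ with $\hat u(k)=E(k^2)/P(k)$. Then $\|u\|^2=2\|E\|^2$, and the functions obtained are exactly those with $\mathcal Au=u$.

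The key point is a support property: *$E$ is the $\psi$-transform of a function supported in $(z,\infty)$ if and only if $u$ is supported there.* Since $L^\dagger$ is an invertible Volterra operator on $L^2(z,\infty)$, it suffices to prove this for the Airy transform.

For one direction, Airy asymptotics give $|e_{k^2}(x)|\le C|P(k)e^{ikx}|$ for bounded $x$, $|k|\ge1$ and $\mathrm{Im}\,k\ge0$. Let $E$ be the Airy transform of $v\in C_c^\infty(z,\infty)$. Applying the bound to $H_0^jv$ shows that $\hat u\,e^{-ikz}$ is bounded, analytic and rapidly decreasing in the upper half plane. By the Paley-Wiener theorem, $u$ vanishes for $x<z$. General $v$ follow by continuity.

Conversely, suppose $u$ vanishes for $x<z$. Then $\hat u\,e^{-ikz}$ is in the Hardy space $H^2$. The formula $E(k^2)=P\hat u$ extends $E$ to the cut $\lambda$ plane, and $E$ is square integrable on the whole real $\lambda$ axis. Take $v\in C_c^\infty(-\infty,z)$ and split its Airy transform as $v_++v_-$, using $\mathrm{Ai}=\frac12(\mathrm{Ai}-i\,\mathrm{Bi})+\frac12(\mathrm{Ai}+i\,\mathrm{Bi})$. For $\pm\mathrm{Im}\,\lambda\ge0$, the corresponding part of $e_{k^2}(x)$ is $O(|kP(k)e^{ikx}|^{-1})$. Thus $Ev_\pm\,d\lambda/dk$ is an $H^2$ function times a rapidly decreasing analytic function in a quadrant of the $k$ plane. Cauchy's theorem gives $\int_{-\infty}^\infty Ev_\pm\,d\lambda=0$. So the inverse Airy transform of $E$ vanishes for $x<z$, as claimed.

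The squared distance of $E$ from this subspace can now be computed in two ways. Take $E$ real and in $C_c^\infty(0,\infty)$, and put $\check E(x)=\int E\,\psi_\lambda(x)\,w\,d\lambda$. Then

$$
\|E\|^2-\int_z^\infty\check E(x)^2dx=\big\langle u,(1+A_z)^{-1}u\big\rangle_{L^2(-\infty,z)} .\tag{18}
$$

The left side comes from the isometry. For the right side, work within $\{\mathcal Au=u\}$. There the orthogonal complement of the subspace consists of the functions $(1+\mathcal A)v$ with $v\in L^2(-\infty,z)$, whose squared norm is $2\langle v,(1+A_z)v\rangle$. Projecting $u$ on this complement and dividing by two gives (18).

If $v_z=(1+A_z)^{-1}u$, then $\partial_zv_z=v_z(z)M(z,\cdot)$. So the $z$-derivative of (18) reads $\check E(z)^2=(\mathcal Mu)(z)^2$. Both functions are analytic in $z$ and linear in $E$, so $\check E=\pm\mathcal Mu$ with one overall sign. Replacing $E$ by $\lambda E$ replaces $u$ by $-u''$. The two intertwining relations then give $U=2\,dM(z,z)/dz$. Taking Fourier transforms, we also get

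$$
\pm\psi_{k^2}(z)/P(k)=\chi(-k,z)+S(k)\chi(k,z),\qquad\chi(k,z)=(\mathcal Me^{-iky})(z).\tag{19}
$$

Now let $z=-r\to-\infty$ and rescale lengths by $r$. By (15) and (16), $A_z$ becomes the kernel $1/[\pi(2+t+t')]$ on $t,t'>0$, with an error $O(r^{-3})(2+t+t')^{-4}$. The same estimate holds after applying $r\partial_r$ to the error. The limiting kernel is positive, so $(1+A_z)^{-1}$ stays bounded. Hence

$$
\|M(z,\cdot)\|^2=O(1/r),\qquad U=-b/z^2+O(r^{-5}),\tag{20}
$$

where the pure number $b$ depends only on the limiting kernel. The first estimate says that $\chi-e^{-ikz}\to0$ in $L^2(dk)$. So (19) identifies $S$ as the reflection amplitude, which proves (II).

By (12) and (19),

$$\rho_T(z)=\frac1{2\pi}\int_0^\infty f(k^2)\,|\chi(-k,z)+S\chi(k,z)|^2dk .$$

For $k\le1/r$ the Schrödinger equation and (20) bound $\psi_{k^2}(z)$ by a fixed power of $r$. The range $k<r^{-j}$ is therefore negligible if $j$ is large. On the remaining range $f=O(\ln r)$, so by (20) we may replace $\chi$ by $e^{-ikz}$. The Riemann-Lebesgue lemma then gives $\rho_T\to\pi^{-1}\int_0^\infty f(k^2)\,dk=\rho_c$. Thus (5) is an edge solution. Equation (2) now gives $\phi^2=Fr/g+o(1)$, which is compatible with $H\phi=0$ and (20) only if $b=1/4$.

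To prove uniqueness, take two edge solutions and let $W=U_1-U_2=g(\rho_1-\rho_2)$. This function is bounded and integrable. With $p_i=\phi_i'/\phi_i$, we have $U_i=p_i'+p_i^2$, and integration by parts gives

$$
\int W(\phi_1^2-\phi_2^2)\,dz=-\int(p_1-p_2)^2(\phi_1^2+\phi_2^2)\,dz\le0 ,
$$

since the boundary terms vanish [14]. Duhamel's formula gives

$$
\int W(z)\langle z|e^{-tH_1}-e^{-tH_2}|z\rangle\,dz
=-\int_0^t\!d\tau\iint W(x)\,e^{-\tau H_1}(x,y)\,e^{-(t-\tau)H_2}(x,y)\,W(y)\,dx\,dy .
$$

This is also non-positive, because a pointwise product of positive-definite kernels is positive definite. Summing with the weights in (3) and adding the two inequalities, we find $\int W^2=g\int W(\rho_1-\rho_2)\le0$. Hence $W=0$, and then $\rho_T$ and $\phi$ agree as well. This completes the proof of (I).

We now open the trap, so that $F\to0$, and measure lengths in units of $\ell$. For the kernel $A_*$, the inverse $(1+A_s)^{-1}$ is bounded uniformly on any half-line $s\le s_0$, by continuity in $s$ and the limit at $-\infty$. A Neumann series and (15) then give

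$$
|\ell^2U(\ell s)-\mathcal U(s)|\le C\ell^{-1}(1+|s|)^{-5},\qquad s\le s_0 .\tag{21}
$$

Since $F\ell/g=T/4\pi\ell$, the function $(4\pi\ell/T)^{1/2}\phi(\ell s)$ is the zero-energy solution that behaves as $\sqrt{|s|}$ at $-\infty$. For $s<-1$, its ratio to $\sqrt{|s|}$ obeys a Volterra equation on $t<s$ with kernel $|t|\ln(t/s)\,[\ell^2U(\ell t)+1/4t^2]$. By (21) it converges to $\Phi/\sqrt{|s|}$ with error $O(1/\ell)$. The differential equation carries this estimate to every bounded interval, which proves (9). The limit $\Phi$ is a non-negative, non-zero solution for an analytic potential, so it is positive and analytic.

The expansion (10) follows by treating the second term of (16) as a perturbation,

$$\delta A(x)=-\frac{3\pi}{|x|^5}=-\frac\pi8\int_0^\infty\kappa^4e^{\kappa x}d\kappa .$$

The unperturbed potential is $-1/4s^2$, so $\mathcal Me^{\kappa y}=(2\kappa|s|/\pi)^{1/2}\mathrm K_0(\kappa|s|)$, with $\mathrm K_0$ the modified Bessel function. Varying (7) gives

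$$
\delta M(s,s)=\frac\pi8\int_0^\infty\kappa^4(\mathcal Me^{\kappa y})^2d\kappa
=\frac1{4|s|^5}\int_0^\infty t^5\,\mathrm K_0(t)^2dt=\frac4{15|s|^5},
$$

with remainder $O(|s|^{-9})$. So $\delta\mathcal U=8/3s^6$. Solving $\Phi''=\mathcal U\Phi$ gives $\Phi=\sqrt{|s|}\,[1+1/6s^4+O(s^{-8})]$, which is (10) [15].

On the normal side, let $E$ be the transform of $\psi_0$, cut off to $(z,\infty)$ and normalized. It is entire, and $E(0)^2=\int_z^\infty\psi_0^2$. The support property and the Schwarz inequality give

$$|E(k^2)|\le|P(k)|\,e^{-z\,\mathrm{Im}\,k}\,(\mathrm{Im}\,k)^{-1/2}.$$

By subharmonicity, $\ln|E(0)|$ is at most the mean of $\ln|E(k^2)|$ over the upper half circle $|k|=q$. Averaging the power series of each term in (17), the mean of $\ln|P|$ is $-\frac12\ln[4\pi q\,w(0)]+\frac2\pi\int_0^q\theta\,dk/k$. Therefore

$$
\int_z^\infty\phi^2\le\frac F{\pi gq^2}\exp\Big[\frac4\pi\Big(\int_0^q\theta(k)\frac{dk}k-qz\Big)\Big].
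$$

Setting $z=\ell s$ and $q=4s/\pi\ell$, and letting $F\to0$, gives the last statement of (III).

The solution joins two different regimes. As $T\to0$, $w$ becomes a step function. The determinant in (5) is then the Tracy-Widom distribution [16], and $\phi$ is the Painlevé II profile of [6], of width $\delta=F^{-1/3}$. At any fixed $T>0$, a sufficiently weak gradient instead produces the wider critical layer (9). Its width $\ell\propto F^{-\nu/(1+\nu)}$ and height $\phi\propto\ell^{-\beta/\nu}$ confirm the scaling form of [4,5] for this model. By (14) the reflection amplitude tends to

$$S(k)=-i\,e^{i\pi\ell^2k^2/2}.$$

Its phase $\theta=\pi\ell^2k^2/4$ is exactly the classical action in the LDA potential $z^2/\ell^4$, even though the true potential is different.

In ordinary units, with $g=4\pi\hbar^2a/m$ and $\Lambda=(2\pi\hbar^2/mk_BT)^{1/2}$,

$$\ell=(2ak_BT/F)^{1/2},\qquad \phi^2\simeq\Phi(z/\ell)^2/\Lambda^2\ell,\qquad \ell/\delta=(8\pi a\delta/\Lambda^2)^{1/2}.$$

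For the illustrative values $a=5$ nm, $\Lambda=0.4\ \mu$m and $\delta=0.5\ \mu$m, the last ratio is about 0.6. Such a gas lies between the two regimes, where the full formula (5) is needed.

These results have two limits of scope. They are exact for $n=\infty$, and the one-component gas, with $\nu\simeq0.67$, has a different crossover function which we have not obtained. Also, the reduction to a planar edge, which we have used but not proved, requires $\ell\ll R$. This fails in a window of width $\propto\omega^{2/3}$ around the transition, where the critical surface shrinks to the centre of the trap.

In summary, we have solved the edge of a trapped, interacting, many-component Bose gas at all temperatures and couplings, and shown that the solution is unique. The square-root singularity of the LDA is replaced by an analytic crossover function, independent of $g$ and $T$, which is determined by the linear equation (7) with the kernel (8).

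&nbsp;

[1] M. H. Anderson *et al.*, Science **269**, 198 (1995); K. B. Davis *et al.*, Phys. Rev. Lett. **75**, 3969 (1995).

[2] K. Damle, T. Senthil, S. N. Majumdar and S. Sachdev, Europhys. Lett. **36**, 7 (1996).

[3] M. Campostrini and E. Vicari, Phys. Rev. Lett. **102**, 240601 (2009).

[4] T. Platini, D. Karevski and L. Turban, J. Phys. A **40**, 1467 (2007).

[5] F. Delfino and E. Vicari, arXiv:1703.02585.

[6] F. Dalfovo, L. Pitaevskii and S. Stringari, Phys. Rev. A **54**, 4213 (1996). The profile is the solution of S. P. Hastings and J. B. McLeod, Arch. Ration. Mech. Anal. **73**, 31 (1980).

[7] D. S. Dean, P. Le Doussal, S. N. Majumdar and G. Schehr, arXiv:1609.04366.

[8] S. B. Rutkevich and H. W. Diehl, arXiv:1503.01263.

[9] A. J. Bray and M. A. Moore, J. Phys. A **10**, 1927 (1977), found the potential $-1/4z^2$ for such a surface at the bulk critical point.

[10] G. Amir, I. Corwin and J. Quastel, Commun. Pure Appl. Math. **64**, 466 (2011).

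[11] M. Cafasso, T. Claeys and G. Ruzza, arXiv:2010.07723; T. Claeys, G. Glesner, G. Ruzza and S. Tarricone, arXiv:2303.09848.

[12] M. Moshe and J. Zinn-Justin, Phys. Rep. **385**, 69 (2003). For a rigorous $1/n$ expansion in finite volume at weak coupling, see J. Fröhlich, A. Knowles and V. Sohinger, arXiv:2612.39487.

[13] K. Chadan and P. C. Sabatier, *Inverse Problems in Quantum Scattering Theory* (Springer, 1989); F. J. Dyson, Commun. Math. Phys. **47**, 171 (1976). One checks that $(H^{(z)}-H_0^{(y)})\Gamma$ solves the homogeneous form of (11), and that $(\partial_z^2-\partial_y^2-2\,dM(z,z)/dz)M$ solves the homogeneous form of (7), so both vanish. Describing supports through spaces of analytic functions follows L. de Branges, *Hilbert Spaces of Entire Functions* (Prentice-Hall, 1968).

[14] The boundary term is $(p_1-p_2)(\phi_1^2-\phi_2^2)$. At $+\infty$, $p_i=O(\sqrt z)$ and $\phi_i$ decays faster than exponentially. At $-\infty$, $\phi_1^2-\phi_2^2$ is bounded by (2). Also $p_i\to0$ there, since otherwise $p_i'=U_i-p_i^2$ with $U_i\to0$ would blow up at finite $z$. This integration by parts is that of H. Brezis and L. Oswald, Nonlinear Anal. **10**, 55 (1986).

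[15] As a check, the same calculation at $T=0$ and $F=1$ has $\delta A=8/\pi x^4$ and gives $U=-1/4z^2+9/8z^5+\dots$. This agrees with $U=z+2q^2$ and the known Hastings-McLeod expansion $q=\sqrt{-z/2}\,(1+1/8z^3-73/128z^6+\dots)$.

[16] C. A. Tracy and H. Widom, Commun. Math. Phys. **159**, 151 (1994).
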